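\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cov}{t_{\rm cov}}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Graphs with Maximum Cover Time:\\
The Sharp Bound for Every Order and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aleliunas, Karp, Lipton, Lov\'asz and Rackoff (1979) proved that a random
walk covers a connected graph with $n$ vertices and $m$ edges in expected
time at most $2m(n-1)$. The best possible bound is known for trees, and for
simple graphs when the number of edges is left free. We determine it for
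every $n$ and $m$. When loops and parallel edges are allowed, the maximum
cover time is exactly
\[
 (n-1)(2m-n+1)+\Bigl\lfloor\frac{(n-1)^2}{4}\Bigr\rfloor
 \max\Bigl\{0,\,3-\frac{2m}{n-1}\Bigr\},
\]
and the extremal graph is unique unless $2m=3(n-1)$. For simple graphs we
determine the maximum up to an additive error $O(m)$, uniformly over the
whole range of $m$. For fixed average degree $D$ it is asymptotic to
$(3D-1)n^2/4$ when $2\le D\le3$, and to $(D-1)n^2$ when $D\ge3$. Both
results follow from a sharp form of the spanning-tree bound for the cover
time.

\vspace{4mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):}
05C81, 05C35, 60J10
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and connected, and have at least two
vertices unless stated otherwise. They may have loops and parallel edges,
except when they are called simple. A loop contributes two to the degree,
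and the random walk leaves a vertex through a uniformly chosen end of an
edge at that vertex. Let $C(u)$ be the expected number of steps that the
walk started at $u$ needs to visit every vertex. The \emph{cover time} of
$G$ is $\cov(G)=\max_u C(u)$.

The basic upper bound is due to Aleliunas, Karp, Lipton, Lov\'asz and
Rackoff \cite{AKLLR}: if $G$ has $n$ vertices and $m$ edges, then
\begin{equation}\label{eq:AKLLR}
 \cov(G)\le2m(n-1).
\end{equation}
We are concerned with the extremal problem that this inequality leaves
open.

\begin{problem}\label{prob:main}\rm
For each $n\ge2$ and $m\ge n-1$, determine the largest cover time of a
graph with $n$ vertices and $m$ edges.
\end{problem}

\subsection{Graphs maximizing cover time}

Brightwell and Winkler \cite{BWtrees} conjectured that the path has the
largest cover time among trees of given order. Feige \cite{FeigeTrees}
proved this conjecture, which answers Problem~\ref{prob:main} for $m=n-1$.
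The maximum is $\lfloor5(n-1)^2/4\rfloor$, and the walk starts at the
middle of the path.

For simple graphs of order $n$ with no restriction on $m$, Brightwell and
Winkler \cite{BWhit} showed that the largest hitting time is attained by a
\emph{lollipop}, that is, a clique with a pendant path. Feige
\cite{FeigeUpper} proved that the largest cover time has the same
asymptotic value $4n^3/27$. The recent preprint \cite{Lollipop} shows that
lollipops are exact maximizers of the cover time as well. In these results
the maximum is taken over $m$, and it occurs at $m\sim2n^2/9$.

The general upper bounds are expressed through effective resistance. Write
$R(x,y)$ for the effective resistance between $x$ and $y$ when every edge
has resistance one, and put
\[
 \La=\La(G)=\min_T\sum_{xy\in E(T)}R(x,y),
\]
where $T$ ranges over the spanning trees of $G$. Then $\La\le n-1$. The
commute-time identity of Chandra, Raghavan, Ruzzo, Smolensky and Tiwari
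\cite{CRRST} turns the proof of \eqref{eq:AKLLR} into the
\emph{spanning-tree bound} $\cov(G)\le2m\La$. Coppersmith, Feige and
Shearer \cite{CFS} estimated such resistance sums in terms of the degrees.
With $H(x,y)$ denoting the expected hitting time of $y$ from $x$, Feige
\cite{FeigeTrees} improved the spanning-tree bound to
\begin{equation}\label{eq:Feige}
 C(u)\le m\La+\tfrac12\max_v\bigl(H(u,v)-H(v,u)\bigr).
\end{equation}
We know of no earlier solution of Problem~\ref{prob:main} for general $m$,
and of no conjectured formula.

\subsection{The main results}

Our first result solves Problem~\ref{prob:main}. Write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:exact}
Let $n\ge2$ and $m\ge n-1$, and put $\ell=n-1$. The maximum cover time of
a graph with $n$ vertices and $m$ edges is
\begin{equation}\label{eq:exact}
 \ell(2m-\ell)+\Bigl\lfloor\frac{\ell^2}4\Bigr\rfloor
 \Bigl(3-\frac{2m}{\ell}\Bigr)_+ .
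\end{equation}
It is attained by a path with $m-\ell$ loops at the starting vertex. This
vertex is a central vertex of the path if $2m<3\ell$, and an end of the
path if $2m>3\ell$. In these two cases there is no other extremal graph.
If $2m=3\ell$, the vertex may be chosen anywhere on the path.
\end{theorem}

The main step is the following sharp form of the spanning-tree bound. Put
\begin{equation}\label{eq:F}
 F_m(x)=x(2m-x)+\frac{x(3x-2m)_+}4
 =\max\Bigl\{2mx-x^2,\ \frac{3mx}2-\frac{x^2}4\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:resistance}
Every graph $G$ with $m$ edges satisfies $\cov(G)\le F_m(\La(G))$.
\end{theorem}

For $m\ge2\La$, this is a short consequence of \eqref{eq:Feige} and the
estimate $H(v,u)\ge R(u,v)^2$. For $\La<m<2\La$, the same deduction gives
only $m\La+m^2/4$, which exceeds $F_m(\La)$ and shows no transition at
$2m=3\La$. The loss is in \eqref{eq:Feige} itself. For example, take a path
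of length $\ell$ with $\ell/2$ loops at distance $\ell/4$ from an end, and
start at the loops. The right side of \eqref{eq:Feige} is $33\ell^2/16$,
whereas $C(u)=2\ell^2$.

In a simple graph the additional edges occupy vertices, and this shortens
the path. Theorem~\ref{thm:resistance} accounts for this effect up to a
bounded number of vertices. Let $T(n,m)$ be the maximum cover time of a
simple graph with $n$ vertices and $m$ edges.

\begin{theorem}\label{thm:simple}
For all $n\ge2$ and $n-1\le m\le\binom n2$,
\[
 \Bigl|\,T(n,m)-F_m\bigl(n-\sqrt{2(m-n+1)}\,\bigr)\Bigr|\le46m.
\]
\end{theorem}

This is an asymptotic formula whenever $\bigl(\binom n2-m\bigr)/n\to\infty$.
We do not identify the exact maximizers among simple graphs of given order
and size. Two special cases are immediate.

\begin{corollary}\label{cor:density}
Let $n\to\infty$. If $2m/n\to D<\infty$, then
\[
 \frac{T(n,m)}{n^2}\longrightarrow
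 \begin{cases}(3D-1)/4,&2\le D\le3,\\ D-1,&D\ge3.\end{cases}
\]
If $2m/n^2\to\alpha$, then $T(n,m)/n^3\to\alpha(1-\sqrt\alpha)$.
\end{corollary}

Feige's constants $5/4$ and $4/27$ are the values at $D=2$ and at
$\alpha=4/9$.

\subsection{Outline of the proofs}

We give every vertex a mass and charge the walk for each step according to
the mass at its position. As in \cite{FeigeTrees}, the expected cost of
covering a set splits into two terms. The first is controlled by the
resistance of a tree through the set. The second depends only on the
starting vertex and on the last vertex to be visited. Inequality
\eqref{eq:Feige} results from assuming that the last vertex is always the
worst one, say $v$. To improve on it, we show that a large first term
forces the walk to finish far from $v$ with a definite probability.

For this purpose we send a unit current between $v$ and the starting vertex
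$u$, and order the vertices by potential. We count the edges across each
cut in this order and retain the nonnegative remainder in a comparison with
a path. Abdi and Ghorbani \cite{AbGh} use such cut counts and remainders to
find bridges in graphs with small algebraic connectivity or large
resistance. We need an elementary form of this technique. If the remainder
is large, then \eqref{eq:Feige} already suffices. If it is small, there is
a bridge in a prescribed range of potentials.

We cover the two sides of the bridge separately. On the side containing
$u$, we compare the graph with a tree having three legs, ending at $u$, $v$
and the last vertex. The comparison is valid in the presence of cycles,
because the relevant sums of squared currents depend only on the three
pairwise resistances. It shows that finishing on this side saves the amount
that we need. This proves Theorem~\ref{thm:resistance} for $2m\ge3\La$. For
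smaller $m$, we add mass at $u$ until the total is $3\La$, and eliminate
the added cost by means of a second linear inequality.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the weighted cover times.
Section~\ref{sec:local} contains the estimates for two and three vertices
and the comparison graphs. Theorems~\ref{thm:resistance}, \ref{thm:exact}
and~\ref{thm:simple} are proved in Sections~\ref{sec:bound},
\ref{sec:exact} and~\ref{sec:simple}, respectively.

\section{Resistance and weighted cover times}\label{sec:prelim}

This section fixes notation and proves the version of Feige's inequality
that we need.

\subsection{Potentials and masses}

We use the following standard facts; see \cite[Chapters~2 and~4]{LP}. The
function $R$ is a metric on $V=V(G)$, and resistances add across a cut
vertex. For a nonloop edge $e=xy$, the number $R_e=R(x,y)$ is the
probability that $e$ belongs to a uniformly random spanning tree. Hence
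$R_e\le1$ and
\begin{equation}\label{eq:Foster}
 \sum_eR_e=n-1.
\end{equation}
Here and below, sums over edges omit the loops. Every real function $f$ on
$V$ satisfies
\begin{equation}\label{eq:Dirichlet}
 (f(x)-f(y))^2\le R(x,y)\sum_{ww'\in E(G)}(f(w)-f(w'))^2 .
\end{equation}

Let $(X_j)_{j\ge0}$ be the walk, and let $\tau_y=\min\{j\ge0:X_j=y\}$. Put
\[
 \Gamma_y(x,w)=\tfrac12\bigl(R(x,y)+R(w,y)-R(x,w)\bigr).
\]
The function $\Gamma_y(x,\cdot)$ is the potential of the unit current from
$x$ to $y$ that vanishes at $y$. Thus
$L\,\Gamma_y(x,\cdot)=\delta_x-\delta_y$, where $L$ is the Laplacian matrix
and $\delta_x$ is the indicator of $x$. For the walk started at $x$, the
expected number of visits to $w$ before $\tau_y$ is
$\deg(w)\Gamma_y(x,w)$. For $x\ne y$, we also have
$\Pb_w(\tau_x<\tau_y)=\Gamma_y(x,w)/R(x,y)$. The triangle inequality gives
\begin{equation}\label{eq:Gamma}
 \begin{gathered}
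 0\le\Gamma_y(x,w)\le\min\{R(x,y),R(w,y)\},\\
 |\Gamma_y(x,w)-\Gamma_y(x,w')|\le R(w,w').
 \end{gathered}
\end{equation}
In particular, a unit current has absolute value at most one on each edge.

A \emph{mass} is a function $\mu:V\to[0,\infty)$, and $|\mu|$ denotes its
sum. A step of the walk out of $w$ has \emph{cost} $\mu(w)/\deg(w)$. For
$\mu=\deg$, cost is ordinary time. Put $A_\mu(x)=\sum_w\mu(w)R(x,w)$. The
expected cost of reaching $y$ from $x$ is
\begin{equation}\label{eq:H}
 H_\mu(x,y)=\sum_w\mu(w)\Gamma_y(x,w)
 =\tfrac12\bigl(|\mu|R(x,y)+A_\mu(y)-A_\mu(x)\bigr).
\end{equation}
For $\mu=\deg$, this is Tetali's formula \cite{Tetali}.

\subsection{The symmetric part of the cost}

For $W\subseteq V$, let $\tau_W=\max_{w\in W}\tau_w$, with
$\tau_\varnothing=0$, and let $Z_W=X_{\tau_W}$. Write $C_\mu(u,W)$ for the
expected cost of the first $\tau_W$ steps of the walk started at $u$. This
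quantity is linear in $\mu$, and $C(u)=C_{\deg}(u,V)$.

The identity and part~(ii) of the next lemma are the substance of Feige's
inequality \eqref{eq:Feige}. We include a proof, since we need arbitrary
masses and target sets.

\begin{lemma}\label{lem:S}
There are numbers $S(u,W)\ge0$, independent of $\mu$, such that
\begin{equation}\label{eq:S}
 2C_\mu(u,W)=|\mu|S(u,W)+\E_uA_\mu(Z_W)-A_\mu(u).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[\rm(i)] $S(u,\varnothing)=0$, and for every vertex $y$,
\[
 S(u,W\cup\{y\})-S(u,W)=\E_u\bigl[R(Z_W,y);\ \tau_y>\tau_W\bigr].
\]
\item[\rm(ii)] Let $T$ be a tree on a subset of $V$ containing
$W\cup\{u\}$; its edges need not be edges of $G$. Then
$S(u,W)\le\sum_{xy\in E(T)}R(x,y)$.
\item[\rm(iii)] Let $v\in W$, and let $U$ be the set of vertices of $W$
not visited by time $\tau_v$. Then $S(u,W)=R(u,v)+\E_uS(v,U)$.
\end{enumerate}
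\end{lemma}

\begin{proof}
By the strong Markov property,
\[
 C_\mu(u,W\cup\{y\})-C_\mu(u,W)
 =\E_u\bigl[H_\mu(Z_W,y);\ \tau_y>\tau_W\bigr].
\]
The vertex $Z_{W\cup\{y\}}$ equals $y$ on the indicated event and $Z_W$ off
it. List the vertices of $W$ in any order, and define $S$ by (i) along this
list. Induction and \eqref{eq:H} give \eqref{eq:S} for every $\mu$. Taking
$\mu=\deg$ in \eqref{eq:S} shows that $S(u,W)$ does not depend on the
order. This proves (i), and it shows that $S$ is nondecreasing in $W$.

For (ii), we may therefore assume that $W=V(T)$. We have $S(u,\{u\})=0$,
and $T$ can be built from $u$ by adding leaves. It suffices to show that
the increment in (i) is at most $R(p,y)$ whenever $p\in W$ and
$y\notin W$. Condition on the walk up to $\tau_p$. Let $U'$ consist of $p$
and the vertices of $W$ not yet visited, and choose $z\in U'$ with $R(z,y)$
largest. Since $Z_W\in U'$, we have $R(Z_W,y)\le R(z,y)$. If
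$\tau_y>\tau_W$, then the walk continued from time $\tau_p$ reaches $z$
before $y$. By \eqref{eq:Gamma}, this has conditional probability
\[
 \frac{\Gamma_y(z,p)}{R(z,y)}\le\frac{R(p,y)}{R(z,y)}.
\]
Multiplying the two bounds proves (ii).

Finally, $C_\mu(u,W)=H_\mu(u,v)+\E_uC_\mu(v,U)$. The walk continued from
time $\tau_v$ finishes covering $U$ at the vertex $Z_W$. When \eqref{eq:H}
and \eqref{eq:S} are substituted, the terms involving $A_\mu$ cancel, and
(iii) remains.
\end{proof}

Combining \eqref{eq:H} and \eqref{eq:S} gives a second form of the same
identity:
\begin{equation}\label{eq:g}
 \begin{gathered}
 C_\mu(u,W)=|\mu|\,g-\E_uH_\mu(Z_W,u),\\
 \text{where}\quad
 g=C_{\delta_u}(u,W)=\tfrac12\bigl(S(u,W)+\E_uR(u,Z_W)\bigr).
 \end{gathered}
\end{equation}

\section{Estimates for two and three vertices}\label{sec:local}

Call a mass $\mu$ \emph{admissible} if $\mu(w)$ is at least the number of
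nonloop edges at $w$, for every $w$. In the first two subsections, fix an
admissible mass $\mu$ and distinct vertices $u,v$, and put
\begin{equation}\label{eq:notation}
 |\mu|=2M,\qquad r=R(u,v),\qquad \phi=\Gamma_u(v,\cdot),\qquad
 \sigma=H_\mu(v,u)-r^2.
\end{equation}
Thus $0=\phi(u)\le\phi\le\phi(v)=r$. For a path with ends $u,v$ and
$\mu=\deg$, the remainder $\sigma$ is zero.

\subsection{Edges crossing a level}

We first bound the remainder by the sizes of the cuts. For $0<s<r$, let
$q(s)$ be the number of edges joining $\{w:\phi(w)\le s\}$ to its
complement. Connectedness gives $q(s)\ge1$.

\begin{lemma}\label{lem:levels}
We have $\displaystyle\sigma\ge\int_0^r2s\,(q(s)-1)\,ds\ge0$.
\end{lemma}

\begin{proof}
Since $\phi\ge0$ and $|\phi(x)-\phi(y)|\le1$ on every edge $xy$,
\[
 H_\mu(v,u)\ge\sum_{xy\in E(G)}\bigl(\phi(x)+\phi(y)\bigr)
 \ge\sum_{xy\in E(G)}\bigl|\phi(x)^2-\phi(y)^2\bigr|
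 =\int_0^r2s\,q(s)\,ds.
\]
Subtract $r^2=\int_0^r2s\,ds$.
\end{proof}

\subsection{Comparison with a three-legged tree}

For a vertex $z$, put
\begin{equation}\label{eq:legs}
 h=\phi(z),\qquad t=r-h,\qquad \beta=R(u,z)-h.
\end{equation}
These numbers are nonnegative, and
\[
 R(u,v)=h+t,\qquad R(u,z)=h+\beta,\qquad R(z,v)=t+\beta.
\]
They are the leg lengths of a tree with the same three resistances. We show
that a part of $\mu$ behaves exactly like the degree mass of this tree.

Orient the edges arbitrarily, and let $j^{xy}_e$ be the value on $e$ of the
unit current from $x$ to $y$, taken to be zero if $x=y$. Put
\[
 a_e=\tfrac12\bigl((j_e^{uv})^2+(j_e^{vz})^2+(j_e^{zu})^2\bigr).
\]
The three currents on $e$ have sum zero. Half the sum of their absolute
values is therefore the largest absolute value, which is at most one.
Consequently $0\le a_e\le1$.

\begin{lemma}\label{lem:triple}
With this notation,
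\begin{align}
 \sigma-2\beta h&\ge\sum_{e=xy}(1-a_e)\bigl(\phi(x)+\phi(y)\bigr),
 \label{eq:triple1}\\
 \tfrac12\bigl(A_\mu(v)-A_\mu(z)\bigr)
 &\ge t(M-t)-\beta(M-\beta)-\sigma+2\beta h.
 \label{eq:triple2}
\end{align}
\end{lemma}

\begin{proof}
For vertices $p,p'$, define a mass by
$\mu_{pp'}(w)=\sum_{e\ni w}(j_e^{pp'})^2$, and put
$\chi=\Gamma_p(p',\cdot)$. Summing the identity
\[
 (\chi(w)-\chi(w'))^2
 =2\chi(w)\bigl(\chi(w)-\chi(w')\bigr)-\bigl(\chi(w)^2-\chi(w')^2\bigr)
\]
over the edges at $w$ gives $\mu_{pp'}=2R(p,p')\delta_{p'}-L(\chi^2)$.
Hence $|\mu_{pp'}|=2R(p,p')$. Since $L$ is symmetric, we also obtain
\begin{equation}\label{eq:currentmass}
 H_{\mu_{pp'}}(x,y)=2R(p,p')\,\Gamma_y(x,p')+\chi(y)^2-\chi(x)^2 .
\end{equation}
For the three pairs in question, \eqref{eq:currentmass} gives the following
values.
\[
\begin{array}{c|c|c|c}
 (p,p')&(\chi(u),\chi(v),\chi(z))&H_{\mu_{pp'}}(v,u)&H_{\mu_{pp'}}(v,z)\\
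 \hline
 (u,v)&(0,\ r,\ h)&r^2&t^2+2r\beta\\
 (u,z)&(0,\ h,\ h+\beta)&h^2+2\beta h&2h\beta+\beta^2\\
 (z,v)&(\beta,\ t+\beta,\ 0)&r^2-h^2+2\beta h&(t+\beta)^2
\end{array}
\]
Let $\mu^*=\frac12(\mu_{uv}+\mu_{uz}+\mu_{zv})$, so that
$\mu^*(w)=\sum_{e\ni w}a_e$. Then
\[
 |\mu^*|=2(r+\beta),\quad H_{\mu^*}(v,u)=r^2+2\beta h,\quad
 H_{\mu^*}(v,z)=t^2+2r\beta+\beta^2 .
\]
Put $\nu=\mu-\mu^*$. Admissibility gives
$\nu(w)\ge\sum_{e\ni w}(1-a_e)\ge0$, and
\[
 \sum_w\nu(w)\phi(w)=H_\mu(v,u)-H_{\mu^*}(v,u)=\sigma-2\beta h.
\]
This proves \eqref{eq:triple1}.

The inequality $R(w,z)\le R(w,u)+R(u,z)$ gives
$\Gamma_z(v,w)\le\beta+\phi(w)$. Therefore
\[
 H_\mu(v,z)\le H_{\mu^*}(v,z)+\beta|\nu|+\sigma-2\beta h
 =t^2+2M\beta-\beta^2+\sigma-2\beta h .
\]
By \eqref{eq:H}, the left side of \eqref{eq:triple2} is
$M(t+\beta)-H_\mu(v,z)$, and \eqref{eq:triple2} follows.
\end{proof}

\subsection{A numerical inequality}

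The next lemma will bound the right side of \eqref{eq:triple2} for vertices
of small potential. Its variables are real numbers.

\begin{lemma}\label{lem:numerical}
Let $r,b>0$, $\La=r+b$ and $M\ge3\La/2$. Suppose that
$\theta=(\La+r-M)/2$ is positive. Then $\theta+b<r$. Moreover, if
$0\le\beta\le b$, $0\le h\le\theta+b$ and $t=r-h$, then
\begin{equation}\label{eq:numerical}
 t(M-t)-\beta(M-\beta)+\frac{2\La\beta h}{b}\ge2\theta\La .
\end{equation}
\end{lemma}

\begin{proof}
We have $0<\theta\le\La/4-b/2$. Thus $b<\La/2$, and the number
$h_1=\La/4+b/2$ satisfies $b<\theta+b\le h_1<\La/2<r$.

We prove \eqref{eq:numerical} for all $0\le h\le h_1$. The left side minus
the right side is an affine function of $M$ with slope $t-\beta+\La>0$. We
may therefore take $M=3\La/2$. Then $2\theta\La=r(M-r)-b(M-b)$, and the
assertion becomes $N(h,\beta)\le0$, where
\[
 N(h,\beta)=h\Bigl(h+2b-\frac\La2\Bigr)-\frac{2\La\beta h}b
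 -(b-\beta)\Bigl(\frac{3\La}2-b-\beta\Bigr).
\]
This function is convex in $h$, so it suffices to consider $h=0$ and
$h=h_1$. Clearly $N(0,\beta)\le0$. Since $h_1>b$,
\[
 \frac{\partial N}{\partial\beta}(h_1,\beta)
 =-\frac{2\La h_1}b+\frac{3\La}2-2\beta<0 .
\]
Hence $N(h_1,\beta)\le N(h_1,0)=(2b-\La)(18b+\La)/16<0$.
\end{proof}

\subsection{Comparison graphs}

One calculation supplies all our lower bounds.

\begin{lemma}\label{lem:comparison}
Let $P$ be a path of length $\ell\ge1$, and let $u$ be its vertex at
distance $j$ from one end. Identify $u$ with a vertex of a disjoint
connected graph $B$ with $m-\ell$ edges, where $B$ may have just one
vertex. The expected time for the walk started at $u$ to visit all vertices
of $P$ is
\[
 \ell(2m-\ell)+j(\ell-j)\Bigl(3-\frac{2m}\ell\Bigr).
\]
\end{lemma}

\begin{proof}
The path is covered when the set $W$ of its two ends is covered. The end at
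distance $j$ is reached first with probability $(\ell-j)/\ell$. Hence
Lemma~\ref{lem:S}(i) gives $S(u,W)=j+(\ell-j)=\ell$. The distance
$\rho=R(u,Z_W)$ takes the values $\ell-j$ and $j$ with probabilities
$(\ell-j)/\ell$ and $j/\ell$, respectively. Also $H(Z_W,u)=\rho^2$, as for
the end of any pendant path. By \eqref{eq:g}, the required expectation is
\[
 m\ell+\E(m\rho-\rho^2)
 =m\ell+m\,\frac{j^2+(\ell-j)^2}\ell-\frac{j^3+(\ell-j)^3}\ell,
\]
which simplifies to the stated value.
\end{proof}

\section{The sharp spanning-tree bound}\label{sec:bound}

In this section we prove Theorem~\ref{thm:resistance}. Fix a spanning tree
$T$ attaining $\La=\La(G)$.

\subsection{Large total mass}

We begin with the case in which the extremal walk starts at an end of the
path.

\begin{proposition}\label{prop:large}
If $\mu$ is admissible and $|\mu|\ge3\La$, then, for every vertex $u$,
\[
 C_\mu(u,V)\le\La(|\mu|-\La).
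\]
\end{proposition}

\begin{proof}
Write $|\mu|=2M$ and $A=A_\mu$, and choose a vertex $v$ maximizing $A$. If
$v=u$, Lemma~\ref{lem:S} gives $C_\mu(u,V)\le M\La\le\La(2M-\La)$. Assume
that $v\ne u$, and use the notation \eqref{eq:notation}. The triangle
inequality along $T$ gives $r\le\La$. Put
\[
 b=\La-r,\qquad\theta=\frac{\La+r-M}2,\qquad\Delta=2\theta b-\sigma .
\]
By \eqref{eq:H}, $H_\mu(u,v)=2Mr-r^2-\sigma$. Equivalently,
\begin{equation}\label{eq:baseline}
 H_\mu(u,v)+Mb=\La(2M-\La)+\Delta .
\end{equation}
For every set $W$, equations \eqref{eq:H} and \eqref{eq:S} give
\begin{equation}\label{eq:split}
 C_\mu(u,W)-H_\mu(u,v)
 =M\bigl(S(u,W)-r\bigr)-\tfrac12\E_u\bigl[A(v)-A(Z_W)\bigr].
\end{equation}
The last expectation is nonnegative, and $S(u,V)\le\La$. Thus
\eqref{eq:baseline} and \eqref{eq:split} prove the proposition if
$\Delta\le0$. From now on, assume $\Delta>0$. Since $\sigma\ge0$, both $b$
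and $\theta$ are positive, and Lemma~\ref{lem:numerical} applies.

\medskip
\emph{Step 1: a bridge.}
The interval $(\theta,\theta+b)$ lies in $(0,r)$. If $q(s)\ge2$ throughout
it, then Lemma~\ref{lem:levels} gives $\sigma>2\theta b$, contrary to
$\Delta>0$. Choose $s$ in this interval with $q(s)=1$, and put
\[
 W_0=\{w:\phi(w)\le s\},\qquad W_1=V\setminus W_0 .
\]
Then $u\in W_0$ and $v\in W_1$, and a single edge $x_0x_1$, with
$x_i\in W_i$, joins the two sets. The tree $T$ consists of this bridge and
spanning trees of $W_0$ and $W_1$. Let $\La_0$ and $\La_1$ be their
resistance sums, and put
\[
 b_0=\La_0-R(u,x_0)\ge0,\qquad b_1=\La_1-R(x_1,v)\ge0 .
\]
Since $\La=\La_0+1+\La_1$ and $r=R(u,x_0)+1+R(x_1,v)$, we have
$b_0+b_1=b$.

Adding the pair $x_0v$ to the tree on $W_0$ gives a tree with resistance
sum $r+b_0$. Adding $ux_1$ to the tree on $W_1$ gives one with resistance
sum $r+b_1$. By Lemma~\ref{lem:S}(ii),
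\begin{equation}\label{eq:sides}
 \begin{gathered}
 S(u,W_1)\le r+b_1,\qquad S(u,W_0\cup\{v\})\le r+b_0,\\
 S(v,U)\le r+b_0\quad\text{for every }U\subseteq W_0 .
 \end{gathered}
\end{equation}

\emph{Step 2: the saving at a vertex of $W_0$.}
Let $z\in W_0$, with $h,t,\beta$ as in \eqref{eq:legs}. Then
$h\le\theta+b$. The three paths in $T$ between $u,v,z$ use each edge at
most twice. Hence $2(r+\beta)\le2\La$, that is, $\beta\le b$.

On the edges inside $W_1$, the current from $z$ to $u$ vanishes, and the
currents from $u$ and from $z$ to $v$ both equal the unit current from
$x_1$ to $v$. The latter is supported on these edges, so the sum of $a_e$
over them is $R(x_1,v)$. There are at least $|W_1|-1\ge\La_1$ such edges,
and $\phi>\theta$ at their endpoints. Keeping only these terms of
\eqref{eq:triple1}, we get $\sigma-2\beta h\ge2\theta b_1$. Therefore
$0<\Delta\le2\theta b_0-2\beta h$. It follows that $b_0>0$ and
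\begin{equation}\label{eq:rate}
 \frac\Delta{b_0}\le2\theta-\frac{2\beta h}b\le M,
\end{equation}
where the last inequality uses $2\theta\le\La/2$. Now \eqref{eq:triple2},
\eqref{eq:numerical} and \eqref{eq:rate} give
\begin{align}
 \tfrac12\bigl(A(v)-A(z)\bigr)
 &\ge2\theta\La-\frac{2\La\beta h}b-\sigma+2\beta h\notag\\
 &=\Delta+r\Bigl(2\theta-\frac{2\beta h}b\Bigr)
 \ \ge\ \frac\Delta{b_0}\,(r+b_0).\label{eq:saving}
\end{align}

\emph{Step 3: the probability of finishing in $W_0$.}
Put $W=W_0\cup\{v\}$ and $\eta=S(u,W)-r$. Let $U$ be the set of vertices of
$W_0$ not visited by time $\tau_v$, and let $p=\Pb_u(U\ne\varnothing)$.
Lemma~\ref{lem:S}(iii) and \eqref{eq:sides} give
\[
 \eta\le b_0\qquad\text{and}\qquad \eta=\E_uS(v,U)\le p\,(r+b_0).
\]
We have $Z_W\in W_0$ if $U\ne\varnothing$, and $Z_W=v$ otherwise. Hence
\eqref{eq:split}, \eqref{eq:saving} and \eqref{eq:rate} imply
\begin{equation}\label{eq:low}
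 C_\mu(u,W)-H_\mu(u,v)\le M\eta-\frac{\Delta}{b_0}\,p\,(r+b_0)
 \le\Bigl(M-\frac\Delta{b_0}\Bigr)\eta\le Mb_0-\Delta .
\end{equation}
For the other side, \eqref{eq:split} and \eqref{eq:sides} give
\begin{equation}\label{eq:high}
 C_\mu(u,W_1)-H_\mu(u,v)\le Mb_1 .
\end{equation}
The times $\tau_W$ and $\tau_{W_1}$ are both at least $\tau_v$, and their
maximum is $\tau_V$. Since costs are nonnegative,
\[
 C_\mu(u,V)+H_\mu(u,v)\le C_\mu(u,W)+C_\mu(u,W_1).
\]
Together with \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:baseline}, this
yields
\[
 C_\mu(u,V)\le H_\mu(u,v)+Mb-\Delta=\La(2M-\La).\qedhere
\]
\end{proof}

\subsection{Small total mass}

We now add mass at the starting vertex so that
Proposition~\ref{prop:large} applies.

\begin{proof}[Proof of Theorem~\ref{thm:resistance}]
Fix $u$. If $2m\ge3\La$, apply Proposition~\ref{prop:large} with
$\mu=\deg$. Suppose that $2m<3\La$, and note that $m\ge n-1\ge\La$. Put
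$g=C_{\delta_u}(u,V)$, $Z=Z_V$ and $\rho=R(u,Z)$. The proposition, applied
to $\mu=\deg+(3\La-2m)\delta_u$, gives
\begin{equation}\label{eq:first}
 C(u)+(3\La-2m)g\le2\La^2 .
\end{equation}
On the other hand, \eqref{eq:g} gives the identity
\begin{equation}\label{eq:second}
 C(u)-(2m-2\La)g=\La\,S(u,V)+\E_u\bigl[\La\rho-H(Z,u)\bigr].
\end{equation}
Denote its right side by $Q$. Multiply \eqref{eq:first} by $2m/\La-2$ and
\eqref{eq:second} by $3-2m/\La$, and add. The two multipliers are
nonnegative and have sum one, and $g$ cancels. Thus
\begin{equation}\label{eq:combined}
 C(u)\le4\La(m-\La)+\Bigl(3-\frac{2m}\La\Bigr)Q .
\end{equation}
We have $S(u,V)\le\La$, and $H(Z,u)\ge\rho^2$ by Lemma~\ref{lem:levels}.
Therefore
\begin{equation}\label{eq:Q}
 Q\le\La^2+\E_u\bigl[\rho(\La-\rho)\bigr]\le\frac{5\La^2}4 .
\end{equation}
Substitution in \eqref{eq:combined} gives
$C(u)\le3m\La/2-\La^2/4=F_m(\La)$.
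\end{proof}

\section{The extremal graphs}\label{sec:exact}

A cycle lowers $\La$ by a fixed amount. This reduces the exact problem to
trees with loops, where all resistances are integers.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Denote the number in \eqref{eq:exact} by $F^*$. Apply
Lemma~\ref{lem:comparison} with $B$ a single vertex carrying $m-\ell$
loops. This shows that the graphs in the statement have $C(u)=F^*$. It
remains to prove the upper bound and uniqueness. Let $G$ have $n$ vertices
and $m$ edges, and fix a vertex $u$.

Suppose first that $G$ has at least two spanning trees, and let $T$ be one
of them. The sum $\sum_{e\notin T}R_e$ is the expected number of edges
outside $T$ in a uniformly random spanning tree, so it is at least $1/2$.
By \eqref{eq:Foster}, $\La\le\ell-1/2$. On $[0,\ell]$, the function
$2mx-x^2$ is strictly increasing, and $3mx/2-x^2/4$ has slope at least
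$\ell\ge1$. Their values at $\ell$ are at most $F^*$ and $F^*+1/4$,
respectively. Theorem~\ref{thm:resistance} therefore gives $C(u)<F^*$.

We may now assume that $G$ is a tree with $m-\ell$ loops added, so that
$\La=\ell$. If $2m=3\ell$, Theorem~\ref{thm:resistance} gives
$C(u)\le F^*$. In the two remaining cases, use $g$, $Z$ and $\rho$ as in
the proof of that theorem.

\medskip
\emph{Case 1: $2m>3\ell$.}
Write $\deg=\mu_0+\nu$, where $\mu_0$ is the degree function of the tree
and $\nu$ comes from the loops. Then $|\nu|=2m-2\ell$, and \eqref{eq:g}
gives $C_\nu(u,V)=|\nu|g-\E_uH_\nu(Z,u)$. Hence
\[
 C(u)=C_{\mu_0+\ell\delta_u}(u,V)+(2m-3\ell)g-\E_uH_\nu(Z,u).
\]
The first term is at most $2\ell^2$ by Proposition~\ref{prop:large}. Also
$2g=S(u,V)+\E_u\rho\le2\ell$. Thus $C(u)\le\ell(2m-\ell)=F^*$. Equality
requires $\rho=\ell$ almost surely, so the tree is a path with ends $u$ and
$Z$. It also requires $H_\nu(Z,u)=0$, so all loops are at $u$.

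\medskip
\emph{Case 2: $2m<3\ell$.}
Since $\rho$ is an integer, \eqref{eq:Q} improves to
$Q\le\ell^2+\lfloor\ell^2/4\rfloor$. Then \eqref{eq:combined} gives
$C(u)\le F^*$. Suppose that equality holds. Then $S(u,V)=\ell$. Every leaf
$z\ne u$ of the tree is visited last with positive probability, and so
\[
 H(z,u)=R(u,z)^2,\qquad
 R(u,z)\in\{\lfloor\ell/2\rfloor,\lceil\ell/2\rceil\}.
\]
In the sum $H(z,u)=\sum_w\deg(w)\Gamma_u(z,w)$, the edges of the path from
$u$ to $z$ alone contribute $R(u,z)^2$. The potential is positive on the
whole component of $G-u$ containing $z$. Hence no other edge or loop meets
this component. Every component of $G-u$ contains such a leaf. It follows
that all loops are at $u$, and that the tree is a union of paths starting
at $u$, each of length $\lfloor\ell/2\rfloor$ or $\lceil\ell/2\rceil$.

There can be more than two paths only if $\ell=3$ and the tree is a star
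centred at $u$. For this star, Lemma~\ref{lem:S}(i) gives
$S(u,V)=1+\frac12\cdot2+\frac13\cdot2<3$, a contradiction. Thus the tree is
a path, and $u$ is a central vertex.
\end{proof}

\section{Simple graphs}\label{sec:simple}

To apply Theorem~\ref{thm:resistance} to simple graphs, we bound $\La$ in
terms of the cyclomatic number $c=m-n+1$.

\subsection{The resistance of a spanning tree}

Combining \eqref{eq:Foster} with a lower bound on the resistances of the
edges outside a spanning tree is the method of \cite{CFS}. The point of the
next lemma is that its error does not depend on $n$ or $m$.

\begin{lemma}\label{lem:Lambda}
Every simple graph satisfies $\La\le n-\sqrt{2c}+23$.
\end{lemma}

\begin{proof}
Fix a spanning tree $T$, and put $\lambda=\sum_{e\notin T}R_e$ and
$\kappa=\sqrt{2c}$. By \eqref{eq:Foster}, it suffices to prove
$\lambda\ge\kappa-24$. We may assume $c\ge1$. Deleting a vertex of degree
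one changes neither $c$ nor $\lambda$, so we may also assume that every
degree is at least two.

We use the following inequality from \cite{CFS}: for every edge $xy$,
\begin{equation}\label{eq:CFS}
 R(x,y)\ge\frac1{\deg(x)+1}+\frac1{\deg(y)+1}.
\end{equation}
To verify it, call the two fractions $\alpha$ and $\alpha'$. Apply
\eqref{eq:Dirichlet} to $f=\alpha\delta_x-\alpha'\delta_y$. The edge sum is
\[
 (\alpha+\alpha')^2+(\deg(x)-1)\alpha^2+(\deg(y)-1)\alpha'^2
 \le\alpha+\alpha',
\]
which gives \eqref{eq:CFS}.

Let $Y$ be the set of endpoints of the $c$ edges outside $T$. For $w\in Y$,
let $d_w\ge1$ be the number of these edges at $w$, and put
$s_w=\deg_T(w)+1$. Every vertex outside $Y$ has degree at least two in $T$.
Hence $\sum_{w\in Y}s_w\le3|Y|$. By \eqref{eq:CFS},
\begin{equation}\label{eq:lambda}
 \lambda\ge\sum_{w\in Y}\frac{d_w}{d_w+s_w}.
\end{equation}
Each term is at least $1/(1+s_w)$, so Cauchy--Schwarz gives
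$\lambda\ge|Y|/4$. This proves the lemma if $|Y|\ge4\kappa$.

Suppose that $|Y|<4\kappa$. Let $K=\{w\in Y:d_w+s_w\ge\kappa/2\}$ and
$k=|K|$. The term of \eqref{eq:lambda} indexed by $w$ is at least
$1-2s_w/\kappa$ if $w\in K$, and at least $2d_w/\kappa$ otherwise. Since
$G$ is simple, at most $k^2/2$ edges lie inside $K$. Thus
$\sum_{w\in Y\setminus K}d_w\ge(\kappa^2-k^2)_+/2$, and
\[
 \lambda\ge k-\frac{6|Y|}\kappa+\frac{(\kappa^2-k^2)_+}\kappa
 \ge k-24+(\kappa-k)_+\ge\kappa-24.\qedhere
\]
\end{proof}

\subsection{The maximum for given order and size}

For the matching examples, we replace the loops by a simple graph on as few
vertices as possible.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $x=n-\sqrt{2c}$, so that $0<x\le n\le2m$. By \eqref{eq:F}, the function
$F_m$ is increasing on $[0,3m]$, with slope at most $2m$.
Theorem~\ref{thm:resistance} and Lemma~\ref{lem:Lambda} therefore give
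$T(n,m)\le F_m(x)+46m$.

For the lower bound, let $k$ be the least positive integer with
$\binom{k-1}2\ge c$. Then $k\le n$ and $\sqrt{2c}\le k\le\sqrt{2c}+3$. Put
$\ell=n-k$, so that $x-3\le\ell\le x$. If $\ell=0$, then $F_m(x)\le6m$, and
the lower bound is trivial. Suppose that $\ell\ge1$. Since
\[
 k-1\le m-\ell=c+k-1\le\binom k2,
\]
there is a connected simple graph $B$ with $k$ vertices and $m-\ell$ edges.
The graph of Lemma~\ref{lem:comparison} is then simple, with $n$ vertices
and $m$ edges. Choose $j=0$ if $2m\ge3\ell$, and $j=\lfloor\ell/2\rfloor$
otherwise. Since $m\ge\ell$, that lemma gives
\[
 T(n,m)\ge F_m(\ell)-\tfrac14\ge F_m(x)-6m-\tfrac14 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbGh} M. Abdi and E. Ghorbani, Graphs with minimum algebraic
connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures,
preprint, arXiv:2609.26699.

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz and
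C. Rackoff, Random walks, universal traversal sequences, and the complexity
of maze problems, in \emph{20th Annual Symposium on Foundations of Computer
Science}, IEEE, 1979, 218--223.

\bibitem{BWtrees} G. Brightwell and P. Winkler, Extremal cover times for
random walks on trees, \emph{J. Graph Theory} 14 (1990), 547--554.

\bibitem{BWhit} G. Brightwell and P. Winkler, Maximum hitting time for
random walks on graphs, \emph{Random Structures Algorithms} 1 (1990),
263--276.

\bibitem{CRRST} A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky and
P. Tiwari, The electrical resistance of a graph captures its commute and
cover times, \emph{Comput. Complexity} 6 (1996/97), 312--340.

\bibitem{CFS} D. Coppersmith, U. Feige and J. Shearer, Random walks on
regular and irregular graphs, \emph{SIAM J. Discrete Math.} 9 (1996),
301--308.

\bibitem{FeigeUpper} U. Feige, A tight upper bound on the cover time for
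random walks on graphs, \emph{Random Structures Algorithms} 6 (1995),
51--54.

\bibitem{FeigeTrees} U. Feige, Collecting coupons on trees, and the cover
time of random walks, \emph{Comput. Complexity} 6 (1996/97), 341--356.

\bibitem{Lollipop} \emph{Lollipop graphs maximize cover time}, preprint,
arXiv:2612.47276.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and
Networks}, Cambridge University Press, 2016.

\bibitem{Tetali} P. Tetali, Random walks and the effective resistance of
networks, \emph{J. Theoret. Probab.} 4 (1991), 101--109.

\end{thebibliography}

\end{document}
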